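\documentclass[a4paper]{amsart}

\usepackage{mathtools,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\U}{\mathbb{U}}

\begin{document}

\title[Isometric reductions and local compactness]{Isometric reductions to the Gromov-Hausdorff distance and a characterization of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kurka proved that an orbit pseudometric $\varrho_{G,d}$ is Borel-uniformly continuous reducible to the Gromov-Hausdorff distance whenever $d$ is a supremum of continuous pseudometrics. We strengthen the conclusion and weaken the hypothesis. Every reduction of an analytic pseudometric to the Gromov-Hausdorff distance which is Lipschitz on small distances can be replaced by an isometric one. A uniformly continuous reduction can be made isometric after a concave change of scale, and not always without it. Finally, the reducibility of $d$ alone always implies the reducibility of $\varrho_{G,d}$ if and only if the Polish group $G$ is locally compact.
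\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\varrho_X,\varrho_Y$ be pseudometrics on Polish spaces $X,Y$, the value $\infty$ being permitted. Let $f:X\to Y$ be Borel, and write $\varrho'(x,x')=\varrho_Y(f(x),f(x'))$. Following C\'uth, Doucha and Kurka \cite{cdk1}, we call $f$
\begin{itemize}
\item a \emph{Borel-uniformly continuous (Borel-u.c.) reduction} if $\varrho_X$ and $\varrho'$ are uniformly equivalent,
\item a reduction \emph{Borel-Lipschitz on small distances} if there are $\varepsilon,C>0$ such that $\varrho'\leq C\varrho_X$ wherever $\varrho_X<\varepsilon$, and $\varrho_X\leq C\varrho'$ wherever $\varrho'<\varepsilon$,
\item a \emph{Borel-isometric reduction} if $\varrho'=\varrho_X$.
\end{itemize}
A pseudometric $\varrho$ is \emph{analytic} if all the sets $\{\varrho<r\}$ are analytic. If a group $G$ acts on $X$ and $d$ is an invariant pseudometric, the associated \emph{orbit pseudometric} is
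$$ \varrho_{G,d}(x,y)=\inf_{g\in G}d(gx,y). $$

The Gromov-Hausdorff distance $\varrho_{GH}$ of Polish metric spaces is Borel-u.c.~bireducible with many distances from metric geometry and Banach space theory \cite{cdk2}. Its role among pseudometrics resembles that of the isometry relation among orbit equivalence relations \cite{gaokech}. Namely, Kurka \cite[Theorem~1.1]{kurka} proved that $\varrho_{G,d}$ is Borel-u.c.~reducible to $\varrho_{GH}$ if $G$ is a Polish group acting continuously and $d$ is a supremum of continuous pseudometrics. His reduction recovers $\min\{\varrho_{G,d},1\}$ up to the factor $2$.

We study how far the conclusion and the hypothesis of this theorem can be improved. Our first result shows that exact reducibility to $\varrho_{GH}$ depends only on the small distances, and only up to a multiplicative constant.

\begin{theorem}\label{thm1}
For an analytic pseudometric $\varrho$ on a Polish space, the following are equivalent.
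\begin{itemize}
\item[(i)] $\varrho$ is Borel-isometrically reducible to $\varrho_{GH}$.
\item[(ii)] $\varrho$ has a reduction to $\varrho_{GH}$ which is Borel-Lipschitz on small distances.
\item[(iii)] $\varrho$ has a reduction, Borel-Lipschitz on small distances, to some $\varrho_{G,d}$, where $G$ is a Polish group acting continuously on a Polish space and $d$ is an invariant lower semicontinuous pseudometric.
\end{itemize}
\end{theorem}

For instance, the Lipschitz distance of infinite Polish metric spaces satisfies (ii) by \cite[Theorem~39]{cdk2}, and so it satisfies (i). We also get an exact form of Kurka's theorem, under a hypothesis weaker than the lower semicontinuity asked about in \cite[Question~4.1]{kurka}. Here and below, $\underline d$ is the largest lower semicontinuous function on $X\times X$ not exceeding $d$.

\begin{corollary}\label{cor}
Let a Polish group $G$ act continuously on a Polish space $X$, and let $d$ be an invariant analytic pseudometric. Suppose that, for some $\varepsilon,C>0$, we have $d\leq C\underline d$ wherever $\underline d<\varepsilon$. Then $\varrho_{G,d}$ is Borel-isometrically reducible to $\varrho_{GH}$.
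\end{corollary}

It is natural to ask whether a Borel-u.c.~reduction suffices in Theorem~\ref{thm1}. By a \emph{modulus} we mean a concave homeomorphism $\omega$ of $[0,\infty)$, extended by $\omega(\infty)=\infty$.

\begin{theorem}\label{thm2}
\textup{(i)} An analytic pseudometric $\varrho$ is Borel-u.c.~reducible to $\varrho_{GH}$ if and only if $\omega\circ\varrho$ is Borel-isometrically reducible to $\varrho_{GH}$ for some modulus $\omega$.

\textup{(ii)} For every modulus $\omega$ with $\lim_{t\to0}\omega(t)/t=\infty$, there is a Borel metric $\varrho$ such that $\omega\circ\varrho$ is Borel-isometrically reducible to $\varrho_{GH}$, but $\varrho$ is not.
\end{theorem}

By Theorem~\ref{thm1}, there is no such example for any other modulus.

Let us turn to the hypothesis. A condition on $d$ which guarantees the reducibility of $\varrho_{G,d}$ for all actions must imply the reducibility of $d$ itself, as the trivial action shows. The best conceivable version of Kurka's theorem would thus assume only that $d$ is reducible. We determine the groups for which this version is true.

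\begin{theorem}\label{thm3}
Let $G$ be a Polish group.

\textup{(i)} Suppose that $G$ is locally compact, and let $d$ be a pseudometric invariant under a Borel action of $G$ on a Polish space. If $d$ is Borel-u.c.~(Borel-isometrically) reducible to $\varrho_{GH}$, then so is $\varrho_{G,d}$.

\textup{(ii)} Suppose that $G$ is not locally compact. Then there are a continuous action of $G$ on a Polish space and an invariant Borel pseudometric $d$ such that $d$ is Borel-isometrically reducible to $\varrho_{GH}$, while $\varrho_{G,d}$ is Borel and not even Borel-u.c.~reducible to $\varrho_{GH}$.
\end{theorem}

Part (i) extends \cite[Proposition~4.5]{kurka}, where $G$ is countable and $d$ is lower semicontinuous. The positive results are proved in Sections~\ref{sec:con}--\ref{sec:op}, and the negative ones in Section~\ref{sec:ex}.

\section{Preliminaries}

Standard facts of descriptive set theory are used as in \cite{kechris}. Countable sets, including the set $\Q_+$ of positive rationals, are given the discrete topology. The free group over a set $A$ is denoted by $\F(A)$.

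Polish metric spaces are coded by the non-empty closed subsets of the Urysohn space $(\U,\delta_\U)$, with the Effros Borel structure. The distance $\varrho_{GH}(M,N)$ is the infimum of the Hausdorff distances between isometric copies of $M$ and $N$ in a common metric space. Equivalently \cite[Theorem~7.3.25]{bbi}, it is the infimum of those $r$ for which there is a correspondence $\mathcal R\subseteq M\times N$ (a relation with both projections onto) such that
\begin{equation}\label{eq:cor}
a\mathcal Ra'\ \&\ b\mathcal Rb'\quad\Rightarrow\quad|\delta_M(a,b)-\delta_N(a',b')|\leq2r.
\end{equation}
For brevity, a pseudometric is called \emph{representable} if it is Borel-isometrically reducible to $\varrho_{GH}$.

Let $S_\infty$ act on $\M=\R^{\N\times\N}$ by $(\pi a)(i,j)=a(\pi^{-1}i,\pi^{-1}j)$, and put $\sigma(a,b)=\sup_{i,j}|a(i,j)-b(i,j)|$. The action is continuous, and $\sigma$ is invariant and lower semicontinuous. The next lemma is a variant of observations from \cite{cdk1,cdk2}.

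\begin{lemma}\label{lem:mat}
$\varrho_{GH}$ is Borel-isometrically reducible to $\varrho_{S_\infty,\sigma}$.
\end{lemma}

\begin{proof}
Choose Borel selectors $z_i$ such that $(z_i(M))_i$ is dense in $M$ and repeats each of its terms infinitely often. Put $D_M(i,j)=\frac12\delta_\U(z_i(M),z_j(M))$. A permutation gives a correspondence between dense subsets, so $\varrho_{GH}(M,N)\leq\varrho_{S_\infty,\sigma}(D_M,D_N)$. Conversely, let $M,N$ be placed at Hausdorff distance less than $r$. The set of all $(i,j)$ such that $z_i(M)$ and $z_j(N)$ are at distance less than $r$ has all its sections infinite. By back-and-forth, it contains the graph of a permutation $\pi$, and then $\sigma(\pi D_M,D_N)\leq r$.
\end{proof}

The following lemma is extracted from the proof of \cite[Lemma~4.4]{kurka}. For sets $U,V$, we write $e(U,V)=\inf_{U\times V}e$.

\begin{lemma}\label{lem:sep}
Let $e$ be an analytic pseudometric on a Polish space $X$, let $\eta\in\Q_+$, and let $U,V$ be Borel sets with $e(U,V)\geq\eta$. Then there is a Borel function $f:X\to[0,\eta]$, $1$-Lipschitz for $e$, which equals $0$ on $U$ and $\eta$ on $V$.
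\end{lemma}

\begin{proof}
Starting with $B_0=U$ and $B_\eta=X\setminus V$, we choose Borel sets $B_t$, $t\in[0,\eta]\cap\Q$, one at a time, so that $e(B_t,X\setminus B_{t'})\geq t'-t$ for $t<t'$. To add an index $t$, consider the sets
$$ \bigcup_{t'<t}\{x:e(x,B_{t'})<t-t'\},\qquad\bigcup_{t'>t}\{x:e(x,X\setminus B_{t'})<t'-t\}, $$
where $t'$ runs over the indices already treated. They are analytic and disjoint, so Lusin's theorem provides a Borel set $B_t$ containing the first one and missing the second one. The function $f(x)=\inf(\{\eta\}\cup\{t:x\in B_t\})$ works, since $f(x)<t<t'<f(y)$ with $t,t'$ rational implies $x\in B_t$ and $y\notin B_{t'}$.
\end{proof}

Finally, we recall the quasimorphisms of Rolli \cite{rolli}. Suppose that, in each factor of a free product, every $a\neq1$ is given a sign $\pm1$, with $a$ and $a^{-1}$ having opposite signs. Let $\chi(u)$ be the sum of the signs of the syllables of the reduced form of $u$. Then
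\begin{equation}\label{eq:qm}
\chi(u^{-1})=-\chi(u),\qquad|\chi(uv)-\chi(u)-\chi(v)|\leq3,
\end{equation}
because cancelled syllables contribute opposite signs and at most one further pair of syllables merges.

\section{The construction}\label{sec:con}

In this section, we construct the metric spaces on which all our reductions rest. Note that $\underline d(x,y)$ is the supremum of $d(U,V)$ over neighborhoods $U\ni x$ and $V\ni y$. It need not be a pseudometric, but it is invariant if $d$ is invariant under a continuous action.

\begin{theorem}\label{thm:sand}
Let a Polish group $G$ act continuously on a Polish space $X$, and let $d$ be an invariant analytic pseudometric. Then there is a Borel assignment $x\mapsto M_x$ of Polish metric spaces such that
$$ \inf_{g\in G}\underline d(gx,y)\leq\varrho_{GH}(M_x,M_y)\leq\varrho_{G,d}(x,y),\qquad x,y\in X. $$
In particular, $\varrho_{G,d}$ is representable if $d$ is lower semicontinuous.
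\end{theorem}

We use rescaled copies of one space, as in \cite{cdk2,kurka}. In the absence of a group, isometric realizations of supremum distances by $\varrho_{GH}$ are known, see \cite{fukano} and the references there. Fix a compatible right-invariant metric $\gamma\leq1$ on $G$.

\begin{claim}\label{cl:f}
There are Borel functions $f_n:X\to[0,n]$ such that, for all $x,y\in X$ and $g,h\in G$,
$$ |f_n(gx)-f_n(hx)|\leq n\gamma(g,h),\qquad|f_n(x)-f_n(y)|\leq d(x,y), $$
and $\limsup_n|f_n(x)-f_n(y)|\geq\underline d(x,y)$.
\end{claim}

\begin{proof}
As $d$ is invariant, $d_k(x,y)=\inf_g(k\gamma(g,1)+d(gx,y))$ is an analytic pseudometric for each $k\in\N$. It satisfies $d_k\leq d$ and $d_k(gx,hx)\leq k\gamma(g,h)$. Apply Lemma~\ref{lem:sep} to $d_k$ for all $k\in\N$, $\eta\in\Q_+$ and $U,V$ from a countable base with $d_k(U,V)\geq\eta$. List the resulting functions, each infinitely often. Inserting zero functions, we can arrange that a function belonging to $k,\eta$ appears only at places $n\geq\max\{k,\eta\}$.

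It remains to check the last assertion. If $\eta<\underline d(x,y)$, there are basic sets $U'\ni x$ and $V\ni y$ with $d(U',V)\geq\eta$. Choose $k$ and a basic $U\ni x$ such that $gU\subseteq U'$ whenever $\gamma(g,1)<\eta/k$. Then $d_k(U,V)\geq\eta$, and so $|f_n(x)-f_n(y)|=\eta$ for infinitely many $n$.
\end{proof}

Let $Z$ be the completion of $(G,\gamma)$, and let $f_n^x:Z\to[0,n]$ be the $n$-Lipschitz extension of $g\mapsto f_n(gx)$. On $Y=Z\times\N\times\R$, define
$$ m\big((z,n,t),(z',n',t')\big)=\max\big\{10|2^n-2^{n'}|+2^{\min\{n,n'\}}\gamma(z,z'),\,|t-t'|\big\}. $$
We call $n$ the \emph{level} of $(z,n,t)$. Let us check the triangle inequality for the first expression in the maximum. It holds term by term unless the intermediate point has a level $k<n\leq n'$. In that case, the two distances add up to at least $10(2^n+2^{n'}-2^{k+1})\geq10\cdot2^{n'}$, which is enough. So $Y$ is a Polish metric space, and we view it as a subspace of $\U$. Put
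$$ M_x=\big\{\big(z,n,\pm(2^n+f_n^x(z))\big):z\in Z,\ n\in\N\big\}. $$
This set is closed. Its points with $z$ in a fixed countable dense subset of $G$ are dense in it and are Borel functions of $x$, so $x\mapsto M_x$ is Borel. Two points of $M_x$ lying over $(z,n)$ and $(z',n')$ have distance
\begin{equation}\label{eq:dist}
\begin{cases}
10(2^{n'}-2^n)+2^n\gamma(z,z')&\text{if }n<n',\\
2^n\gamma(z,z')&\text{if $n=n'$ and the signs agree},\\
2^{n+1}+f_n^x(z)+f_n^x(z')&\text{if $n=n'$ and the signs differ}.
\end{cases}
\end{equation}

The right translation by $h\in G$ induces an isometry of $Y$ taking $M_{hx}$ onto $M_x$. By Claim~\ref{cl:f}, the Hausdorff distance of $M_{hx}$ and $M_y$ is at most $d(hx,y)$. This gives the second inequality of Theorem~\ref{thm:sand}. The first one is the next claim.

\begin{claim}
If $\varrho_{GH}(M_x,M_y)<r<\infty$, then $\underline d(gx,y)\leq r$ for some $g\in G$.
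\end{claim}

\begin{proof}
Take $\mathcal R$ as in \eqref{eq:cor}, and fix a pair $o\mathcal Ro'$. By \eqref{eq:dist}, the distance from $o$ to a point of $M_x$ of level $n$ differs from $10\cdot2^n$ by a bounded amount, and likewise for $o'$ in $M_y$. So $|2^n-2^{n'}|$ is bounded as $n,n'$ run over the levels of corresponding points. Hence there is $n_0$ with $2^{n_0}>2r$ such that $\mathcal R$ and $\mathcal R^{-1}$ preserve each level $n\geq n_0$. Let $\mathcal R_n$ be the correspondence on $Z$ obtained by projecting this level. For $n_0\leq n<k$, \eqref{eq:dist} gives
\begin{equation}\label{eq:lev}
z\mathcal R_nz'\ \&\ w\mathcal R_kw'\quad\Rightarrow\quad|\gamma(z,w)-\gamma(z',w')|\leq2^{1-n}r.
\end{equation}
Given $z$, choose $z_k$ with $z\mathcal R_kz_k$. By \eqref{eq:lev}, these points converge to some $I(z)$, and $\gamma(z',I(z))\leq2^{1-n}r$ whenever $z\mathcal R_nz'$. In particular, $I$ has dense range. Passing to the limit in \eqref{eq:lev} shows that $I$ is an isometry, and so it is onto. As $G$ is a dense $G_\delta$ subset of $Z$, the Baire theorem yields $g,h\in G$ with $I(g)=h$.

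Let $n\geq n_0$. The two points of $M_x$ over $(g,n)$ have distance $2^{n+1}+2f_n(gx)$. They correspond to points over some $(z',n)$ and $(z'',n)$. The distance of the latter points is at least $2^{n+1}-2r>2^n$, so their signs differ. Therefore $|2f_n(gx)-f_n^y(z')-f_n^y(z'')|\leq2r$. Both $z'$ and $z''$ lie within $2^{1-n}r$ of $h$, and thus
$$ |f_n(gx)-f_n(hy)|\leq r+n2^{1-n}r. $$
By Claim~\ref{cl:f}, we get $\underline d(h^{-1}gx,y)=\underline d(gx,hy)\leq r$.
\end{proof}

\section{From small distances to all distances}

The implication (i)$\Rightarrow$(iii) of Theorem~\ref{thm1} follows from Lemma~\ref{lem:mat}, and (iii)$\Rightarrow$(ii) follows from Theorem~\ref{thm:sand}. Before proving (ii)$\Rightarrow$(i), we derive two consequences of the theorem.

Under the assumptions of Corollary~\ref{cor}, the pseudometric $\varrho_{G,d}$ is analytic, and the assignment from Theorem~\ref{thm:sand} is Borel-Lipschitz on small distances. This proves the corollary.

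For the non-trivial implication of Theorem~\ref{thm2}(i), let $D$ be a Borel-u.c.~reduction of $\varrho$ to $\varrho_{S_\infty,\sigma}$, and put $\varrho'(x,y)=\varrho_{S_\infty,\sigma}(D_x,D_y)$. Choose $t_0=1$ and $0<t_{k+1}\leq t_k/4$ so that, wherever one of $\varrho,\varrho'$ is at most $t_{k+1}$, the other is at most $t_k$. Let $\omega(t_k)=2^{-k}$, and let $\omega$ be affine on $[t_1,\infty)$ and on each $[t_{k+1},t_k]$. The slopes increase with $k$, so $\omega$ is a modulus. Wherever one of $\omega\circ\varrho$, $\omega\circ\varrho'$ is less than $1/2$, the other is at most four times as large. Hence $\omega\circ\varrho$ satisfies Theorem~\ref{thm1}(iii) with $\varrho_{S_\infty,\omega\circ\sigma}$.

Now let $\varrho$ be an analytic pseudometric on $X$ satisfying (ii). We will express $\varrho$ by lengths of paths and record the paths in a product of free groups. The record will be so detailed that the triangle inequality survives the passage to a limit of paths.

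By Lemma~\ref{lem:mat} and a rescaling, there are a Borel mapping $D:X\to\M$ and $C>0$ such that $\varrho_0(x,y)=\min\{1,\varrho_{S_\infty,\sigma}(D_x,D_y)\}$ satisfies $\varrho_0\leq C\varrho$ everywhere and $\varrho\leq C\varrho_0$ wherever $\varrho_0<1$. Refining the Polish topology of $X$, we may assume that $D$ is continuous.

Let $S_\infty$ act on $\tilde X=S_\infty\times X$ by left multiplication in the first coordinate. For $p=(g,x)$ and $q=(h,y)$, put $D_p=gD_x$, $\varrho(p,q)=\varrho(x,y)$ and
$$ \varphi_n(p,q)=\min\Big\{1,\max_{i,j\leq n}|D_p(i,j)-D_q(i,j)|\Big\},\qquad\varphi=\sup_n\varphi_n. $$
The pseudometrics $\varphi_n$ are continuous and increase to the invariant pseudometric $\varphi$. Moreover,
\begin{equation}\label{eq:back}
\varphi(p,q)<1\quad\Rightarrow\quad\varrho(p,q)\leq C\varphi(p,q).
\end{equation}
The set
$$ A=\big\{(x,y,\pi,r)\in X^2\times S_\infty\times\Q_+:\varrho(x,y)<r,\ \varphi((1,x),(\pi,y))<Cr\big\} $$
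is analytic, so it is the range of a continuous mapping $\alpha\mapsto(x_\alpha,y_\alpha,\pi_\alpha,r_\alpha)$ on $\N^\N$. Let $W=S_\infty\times\N^\N$, with $S_\infty$ acting in the first coordinate. For $w=(g,\alpha)\in W$, put
$$ w^-=(g,x_\alpha),\qquad w^+=(g\pi_\alpha,y_\alpha),\qquad r(w)=r_\alpha. $$
Then $\varrho(w^-,w^+)\leq r(w)$ and $\varphi(w^-,w^+)\leq Cr(w)$.

Let $I=\bigcup_n\N^n$, with the coordinatewise action of $S_\infty$. For $a\in\N^n$ and $w=(g,\alpha)$, we define the \emph{label} $\lambda_a(w)$ as the pair whose first entry is $(g(1),\dots,g(n))\in I$ and whose second entry is the list
$$ (g^{-1}a_i)_{i\leq n},\qquad\alpha|n,\qquad r(w),\qquad\big(\lfloor2^nD_{w^\pm}(a_i,a_j)/r(w)\rfloor\big)_{i,j\leq n}. $$
Labels belong to a countable set $\Lambda$, on which we let $S_\infty$ act through the first entry. Then $\lambda_{ha}(hw)=h\lambda_a(w)$. The labels $\lambda_n=\lambda_{(1,\dots,n)}$ have the following properties.
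\begin{itemize}
\item[(a)] $\lambda_{n+1}(w)$ determines $\lambda_n(w)$, and $\lambda_n(w)$ determines $r(w)$.
\item[(b)] If $\lambda_n(w)=\lambda_n(v)$, then $\varphi_n(w^-,v^-)$ and $\varphi_n(w^+,v^+)$ are at most $2^{-n}r(w)$.
\item[(c)] If $\lambda_n(w_{n+1})=\lambda_n(w_n)$ for all large $n$, then $(w_n)$ converges in $W$.
\end{itemize}
Property (c) holds because the labels record initial segments of $g$, $g^{-1}$ and $\alpha$.

The formula $(h\xi)(a)=h(\xi(h^{-1}a))$ defines a continuous action of $S_\infty$ by automorphisms of the Polish group $\F(\Lambda)^I$. The mapping $\lambda=(\lambda_a)_{a\in I}:W\to\F(\Lambda)^I$ is Borel and equivariant. The Polish group $K=\F(\Lambda)^I\rtimes S_\infty$ acts continuously on $\F(\Lambda)^I\times\tilde X$ by $(\zeta,h)(\xi,p)=(\zeta\cdot h\xi,hp)$. For all $\xi$ and $w$, let us join
$$ (\xi,w^-)\quad\text{and}\quad(\xi\lambda(w),w^+) $$
by an edge of length $r(w)$. Let $d$ be the path pseudometric of this undirected graph. It is analytic and $K$-invariant.

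\begin{claim}\label{cl:path}
$\underline d((\xi,p),(\zeta,q))\geq\varrho(p,q)$.
\end{claim}

\begin{proof}
Let the left-hand side be less than $L<\infty$. For each $n$, choose a path $P_n$ of length less than $L$ from $(\xi_n,p_n)$ to $(\zeta_n,q_n)$, where $p_n\to p$, $q_n\to q$, and $\xi_n,\zeta_n$ agree with $\xi,\zeta$ at the coordinates $(1,\dots,l)$, $l\leq n$. We view $P_n$ as a sequence of steps in $\tilde X$, each being some $w\in W$ traversed forwards or backwards. Replacing these steps by $\lambda_l(w)$ or $\lambda_l(w)^{-1}$, respectively, we obtain a word $\lambda_l(P_n)$. Let $v_l$ be the reduced word of the coordinate $(1,\dots,l)$ of $\xi^{-1}\zeta$. Then $\lambda_l(P_n)$ reduces to $v_l$ for $l\leq n$.

Applying this to $P_{n+1}$, we see that $v_n$ is obtained from $v_{n+1}$ by coarsening the letters according to (a) and then cancelling. Fix such a cancellation for each $n$. Each letter carries a length by (a). The total lengths $\|v_n\|$ form a non-decreasing sequence bounded by $L$. Given $0<\eta<1/C$, choose $n_0$ with $\|v_n\|-\|v_{n_0}\|<\eta$ for all $n\geq n_0$.

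Mark all letters of $v_{n_0}$, and let $k$ be their number. Recursively, mark those $k$ letters of $v_{n+1}$ which become the marked letters of $v_n$. For $n\geq n_0$, fix also a reduction of $\lambda_n(P_n)$ to $v_n$, and let $e_{1,n},\dots,e_{k,n}$ be the steps of $P_n$ which give the marked letters. For each $j$, the steps $e_{j,n}$ have the same direction and length, and by (c) they converge to a step $e_j$. Thus $\sum_jr(e_j)=\|v_{n_0}\|\leq L$.

Let us estimate the other steps of $P_n$. Those which give the unmarked letters of $v_n$ have total length less than $\eta$, so their total $\varphi_n$-displacement is at most $C\eta$. The cancelled steps are matched in non-crossing pairs, and no surviving step lies between two matched ones. So the outermost pairs divide the cancelled steps into disjoint blocks of consecutive steps. A block begins with some $w$ and ends with a step of the same label and the opposite direction. By (b), its endpoints have $\varphi_n$-distance at most $2^{-n}r(w)$. Consequently,
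$$ \sum_{j=0}^k\varphi_n(a_{j,n},b_{j,n})\leq C\eta+2^{-n}L, $$
where $a_{j,n}$ is the end of $e_{j,n}$ and $b_{j,n}$ is the beginning of $e_{j+1,n}$, with $a_{0,n}=p_n$ and $b_{k,n}=q_n$. These points converge to some $a_j,b_j$. Replace $\varphi_n$ by $\varphi_l$ with $l\leq n$, let $n\to\infty$, and then let $l\to\infty$. We get $\sum_j\varphi(a_j,b_j)\leq C\eta<1$. By \eqref{eq:back},
$$ \varrho(p,q)\leq\sum_{j=1}^kr(e_j)+\sum_{j=0}^k\varrho(a_j,b_j)\leq L+C^2\eta. $$
It remains to let $\eta\to0$.
\end{proof}

Put $\iota(x)=(1,(1,x))$. If $\varrho(x,y)<r\in\Q_+$, then $\varrho_0(x,y)<Cr$, and so $(x,y,\pi,r)\in A$ for some $\pi$. For a suitable $w=(1,\alpha)$, an edge of length $r$ then joins $\iota(x)$ to $(\lambda(w),\pi)\iota(y)$. As $K$ does not change the $X$-coordinate, this and Claim~\ref{cl:path} give
$$ \varrho_{K,d}(\iota(x),\iota(y))\leq\varrho(x,y)\leq\inf_{\kappa\in K}\underline d(\kappa\iota(x),\iota(y)). $$
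By Theorem~\ref{thm:sand}, we have $\varrho_{GH}(M_{\iota(x)},M_{\iota(y)})=\varrho(x,y)$. Theorem~\ref{thm1} is proved.

\section{Operations preserving reducibility}\label{sec:op}

We start with locally compact groups. Let $L^0(G,Y)$ be the space of classes of Haar measurable mappings from a locally compact Polish group $G$ to a Polish space $Y$, with local convergence in measure. It is a Polish space, a Polish group if $Y$ is one, and the action of $G$ on it by left translations is continuous, see \cite{moore}.

\begin{proof}[Proof of Theorem~\ref{thm3}\textup{(i)}]
Let $D$ be a reduction of $d$ to $\varrho_{S_\infty,\sigma}$ of the given kind, and put $d'(x,y)=\varrho_{S_\infty,\sigma}(D_x,D_y)$. The Polish group $H=L^0(G,S_\infty)\rtimes G$ acts continuously on $L^0(G,\M)$. The pseudometric $\hat\sigma(a,b)=\operatorname{ess\,sup}_g\sigma(a(g),b(g))$ is invariant. It is lower semicontinuous, as one sees by passing to subsequences converging almost everywhere.

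Define $\hat D_x(g)=D_{g^{-1}x}$. The mapping $\hat D$ is $G$-equivariant, and it is Borel by Fubini's theorem. The Jankov-von Neumann theorem allows us to choose almost optimal permutations measurably in $g$. Hence
$$ \varrho_{H,\hat\sigma}(\hat D_x,\hat D_y)=\inf_{h\in G}\operatorname*{ess\,sup}_{g\in G}d'(g^{-1}hx,g^{-1}y). $$
With $d$ in place of $d'$, the right-hand side equals $\varrho_{G,d}(x,y)$. So $\hat D$ is a reduction of $\varrho_{G,d}$ of the same kind as $D$, and Theorem~\ref{thm:sand} applies to $\varrho_{H,\hat\sigma}$.
\end{proof}

Two more operations will be needed for the counterexamples.

\begin{lemma}\label{lem:op}
\textup{(i)} The supremum of countably many representable pseudometrics on a Polish space is representable.

\textup{(ii)} Let $T$ be a countable set, let $o\in T$, and let $e_s$, $s\in\N$, be representable pseudometrics on $Y\times T$, where $Y$ is Polish. Let $h_s(x,y)$ be the Hausdorff distance of $\{x\}\times T$ and $\{y\}\times T$ with respect to $e_s$. Then
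$$ \max\Big\{\sup_sh_s(x_s,y_s),\ \limsup_se_s\big((x_s,o),(y_s,o)\big)\Big\} $$
is a representable pseudometric on $Y^\N$.
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:mat}, the supremum reduces isometrically to the orbit pseudometric of $S_\infty^\N$ acting on $\M^\N$ with the supremum distance. Apply Theorem~\ref{thm:sand}.

(ii) By (i), the pseudometric $e=\sup_se_s$ on $Y^\N\times T^\N$ has a Borel-isometric reduction $D$ to $\varrho_{S_\infty,\sigma}$. Let $T^*$ be the countable set of sequences in $T$ which are eventually equal to $o$. The displayed quantity is the Hausdorff distance of $\{x\}\times T^*$ and $\{y\}\times T^*$ with respect to $e$. Indeed, both terms of the maximum are clearly lower bounds. If both are less than $c$ and $t\in T^*$, we find $t'\in T^*$ with $e((x,t),(y,t'))\leq c$ by putting $t'_s=o$ for large $s$ and using $h_s(x_s,y_s)<c$ for the other $s$.

Let $J=T^*\times\N$, and map $x$ to $(D_{(x,t)})_{(t,i)\in J}\in\M^J$. By back-and-forth as in Lemma~\ref{lem:mat}, this reduces our Hausdorff distance isometrically to the orbit pseudometric of $S_\infty^J\rtimes\operatorname{Sym}(J)$ acting on $\M^J$ with the supremum distance. Apply Theorem~\ref{thm:sand} again.
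\end{proof}

\section{The counterexamples}\label{sec:ex}

Both examples use a category argument in the spirit of the theorem of Kechris and Louveau \cite{kl} that $E_1$ is not reducible to an orbit equivalence relation (see also \cite{cdk1}).

Let $X$ be a Polish space and let $D:X\to\M$ be Borel. For $m\geq0$, let $V_m\subseteq S_\infty$ be the subgroup fixing $1,\dots,m$. Then
$$ \sigma_m(p,q)=\inf_{v\in V_m}\sigma(D_p,vD_q) $$
is an analytic pseudometric, and $\sigma_0(p,q)=\varrho_{S_\infty,\sigma}(D_p,D_q)$. A \emph{move} is a Borel bijection of $X$ under which images and preimages of meager sets are meager. In this section, ``almost all'' refers to category, and open sets called $O,O',\dots$ are non-empty.

\begin{lemma}\label{lem:cat}
\textup{(i)} Let $\tau_a$, $a\in A$, be moves with $\sigma_0(p,\tau_ap)<c$ for all $p$. Let $m\geq0$ and let $O$ be open. Then $A$ is a countable union of sets $A'$, each of which admits an open $O'\subseteq O$ with the following property. If $a,b\in A'$ and $\tau=\tau_b^{-1}\tau_a$, then $\sigma_m(p,\tau p)<2c$ for almost all $p\in O'\cap\tau^{-1}O'$.

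\textup{(ii)} Let $\mathcal T_s$ be sets of moves and let $c_s>0$, $s\in\N$. Suppose that, for all $s,m$ and all open $O$, there is $\tau\in\mathcal T_s$ for which the set
$$ \{p\in O\cap\tau^{-1}O:\sigma_m(p,\tau p)<c_s\} $$
is non-meager. Then, for every $s_0$, there is a sequence $(p_s)_{s\geq s_0}$ with $p_{s+1}\in\mathcal T_sp_s$ which converges to a point $p$ with $\sigma_0(p_{s_0},p)\leq\sum_{s\geq s_0}c_s$.
\end{lemma}

\begin{proof}
Fix a countable base of $X$.

(i) Write $S_\infty=V_mH$ with $H$ countable. For each $a$, the analytic sets
$$ E_{a,h}=\{p:\exists v\in V_m\ \ \sigma(vD_p,hD_{\tau_ap})<c\},\qquad h\in H, $$
cover $X$. So some $E_{a,h}$ is comeager in a basic set $O'\subseteq O$. Divide $A$ according to the pair $(h,O')$. If $p\in E_{a,h}$ and $\tau p\in E_{b,h}$, then $\sigma_m(p,\tau p)<2c$, because $\tau_b\tau p=\tau_ap$.

(ii) Choose one move for each $s,m$ and each basic $O$. For fixed $s,m,O$, the non-meager analytic sets belonging to the basic subsets of $O$ have a union comeager in $O$. Hence there is a comeager set $E$ of points $p$ such that, for all $s,m$ and every neighborhood $O$ of $p$, one of the chosen moves $\tau\in\mathcal T_s$ satisfies $\tau p\in O$ and $\sigma_m(p,\tau p)<c_s$. Let $E_0$ be a dense $G_\delta$ set on which $D$ is continuous. Shrinking $E$, we may assume that $E\subseteq E_0$ and that $E$ is invariant under the countably many chosen moves.

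Start with any $p_{s_0}\in E$. Recursively choose $p_{s+1}\in E\cap\mathcal T_sp_s$ and $v_s\in S_\infty$ with $\sigma(D_{p_s},v_sD_{p_{s+1}})<c_s$. We can take $p_{s+1}$ arbitrarily close to $p_s$ and $v_s$ arbitrarily close to $1$. Using complete metrics on $E_0$ and $S_\infty$, we thus arrange that $p_s\to p\in E_0$ and $v_{s_0}\cdots v_s\to v\in S_\infty$. As $\sigma$ is invariant and lower semicontinuous, $\sigma(D_{p_{s_0}},vD_p)\leq\sum_{s\geq s_0}c_s$.
\end{proof}

Let $\F=\F(\N\times2^\N\times2^\N)$, and let $|u|$ be the word length of $u\in\F$. Restricting sequences to their first $m$ terms, we embed $\F$ into the Polish group
$$ P=\prod_{m\in\N}\F\big(\N\times\{0,1\}^m\times\{0,1\}^m\big). $$
By the Lusin-Souslin theorem, $\F$ is Borel in $P$, and the reduced word of $u\in\F$ is a Borel function of $u$. We will use the following immediate property.
\begin{itemize}
\item[$(*)$] Every basic open subset of $P^\N$ is preserved by multiplying a coordinate by $(n,z,\alpha)(n,z,\beta)^{-1}$, for all $n$ and $z$, provided that $\alpha$ and $\beta$ share a sufficiently long initial segment.
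\end{itemize}

\subsection*{Proof of Theorem~\ref{thm2}(ii)}
We regard $\F$ as the free product of the groups $\F(\{n\}\times2^\N\times2^\N)$. Define signs by comparing $a$ with $a^{-1}$ in a Borel linear order, and let $\chi$ be as in \eqref{eq:qm}. Choose $0<r_s\leq4^{-s}$ with $\omega(r_s)\geq4^sr_s$, and put $m_s=\lceil2^{-s}/r_s\rceil$. Then
$$ m_s\to\infty,\qquad m_s\omega(r_s)\to\infty,\qquad\sum_sm_sr_s<\infty. $$
For $x,y\in X=P^\N$, write $u_s=x_s^{-1}y_s$. Put $\varrho(x,y)=\sup_sr_s|u_s|$ if all $u_s$ belong to $\F$ and $\chi(u_s)/m_s\to0$, and put $\varrho(x,y)=\infty$ otherwise. By \eqref{eq:qm}, this is a Borel metric.

Let us show that $\omega\circ\varrho$ is representable. Fix $k\in\N$ and put $b_s=\min\{k/m_s,\omega(r_s)/3\}$, so that $b_s=k/m_s$ for large $s$. On $P\times\mathbb Z$, define
$$ e_s((x,i),(y,j))=\max\big\{\omega(r_s|u|),\ b_s\big(|\chi(u)+j-i|+3\cdot\mathbf 1_{u\neq1}\big)\big\} $$
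if $u=x^{-1}y\in\F$, and let the distance be $\infty$ otherwise. The summand $3\cdot\mathbf 1_{u\neq1}$ absorbs the error in \eqref{eq:qm}, so $e_s$ is a Borel metric. Its non-zero values are at least $b_s$. Comparing it with the discrete metric, we see from Theorem~\ref{thm1} that it is representable. In the notation of Lemma~\ref{lem:op}(ii), with $o=0$, we have $h_s(x,y)=\omega(r_s|u|)$. So the pseudometric
$$ \max\Big\{\sup_s\omega(r_s|u_s|),\ k\limsup_s|\chi(u_s)|/m_s\Big\} $$
(infinite if some $u_s\notin\F$) is representable. Its supremum over $k$ is $\omega\circ\varrho$.

Suppose that $\varrho$ is representable, so that $\varrho=\sigma_0$ for some Borel $D$. Let $\mathcal T_s$ consist of the right multiplications of the $s$-th coordinate by elements $u\in\F$ with $\chi(u)=2m_s$. We verify the assumption of Lemma~\ref{lem:cat}(ii) with $c_s=8m_sr_s$.

Let $s,m,O$ be given. Apply Lemma~\ref{lem:cat}(i), with $c=2r_s$, to the right multiplications of the $s$-th coordinate by the letters $(1,0,\alpha)$, $\alpha\in2^\N$. Take an uncountable piece and its open set. Within this set, do the same with the letters $(2,0,\alpha)$, and shrink the result to a basic set $O'$. By $(*)$, we can choose $u_i=(i,0,\alpha_i)(i,0,\beta_i)^{-1}\neq1$, $i=1,2$, such that multiplication by $u_i$ preserves $O'$ and displaces almost every point of $O'$ by less than $4r_s$ in $\sigma_m$. Exchanging $\alpha_i$ and $\beta_i$ if necessary, we may assume that $u_i$ has sign $+1$. Multiplication by $(u_1u_2)^{m_s}$ is the required move.

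The points given by Lemma~\ref{lem:cat}(ii) satisfy $\sigma_0(p_{s_0},p)<\infty$. However, they differ in each coordinate $s\geq s_0$ by an element with $\chi=2m_s$, so $\varrho(p_{s_0},p)=\infty$. This is a contradiction.\qed

\subsection*{Proof of Theorem~\ref{thm3}(ii)}
Let $G$ be a Polish group which is not locally compact. Now let $\gamma$ be a compatible \emph{left}-invariant metric on $G$, and let $B_t=\{g:\gamma(g,1)<t\}$. Our first claim is akin to the covering arguments of Solecki \cite{solecki}.

\begin{claim}\label{cl:cover}
For every $n$, there are non-empty sets $C_{n,1}\subseteq C_{n,2}\subseteq\dots$ covering $G$ such that $B_{1/n}\not\subseteq\overline{C_{n,l}^{-1}C_{n,l}}$ for all $l$.
\end{claim}

\begin{proof}
The symmetric set $B_{1/(2n)}$ is not totally bounded for $\gamma$. Otherwise it would be totally bounded for the complete metric $\gamma(g,h)+\gamma(g^{-1},h^{-1})$, and $G$ would be locally compact. So it contains a sequence $(a_i)$ with mutual distances at least $6\delta$, for some $\delta>0$.

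Let $(b_i)$ be dense in $G$, and put $U_j=\bigcap_{i\leq j}b_iB_\delta b_i^{-1}$. The sets $E_{j,k}=b_jB_\delta\cap U_jb_k$ cover $G$, and $b_1\in E_{1,1}$. For $i\leq j$, we have
$$ E_{i,k'}^{-1}E_{j,k}\subseteq B_\delta b_i^{-1}U_jb_k\subseteq B_{2\delta}b_i^{-1}b_k. $$
For $i\geq j$, taking inverses shows that this product lies in a left translate of $B_{2\delta}$. Put $C_{n,l}=\bigcup_{j,k\leq l}E_{j,k}$. Then $\overline{C_{n,l}^{-1}C_{n,l}}$ is covered by finitely many, say $\nu$, left or right translates of $B_{3\delta}$.

Consider the elements $a_i^{-1}a_j\in B_{1/n}$ with $i,j\leq\nu+1$. A left translate of $B_{3\delta}$ contains at most one of them for each $i$, and a right translate contains at most one for each $j$. So our translates account for at most $\nu(\nu+1)$ of the $(\nu+1)^2$ pairs $(i,j)$.
\end{proof}

Choose $g_{n,l}\in B_{1/n}$ and $\delta_{n,l}>0$ such that $B_{2\delta_{n,l}}g_{n,l}B_{2\delta_{n,l}}$ misses $C_{n,l}^{-1}C_{n,l}$. For every $b\in G$, the open balls of radius $2\delta_{n,l}$ centered at $b$ and $bg_{n,l}$ are then disjoint, and at least one of them misses $C_{n,l}$.

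Let $\Gamma=\F(\N\times G\times2^\N)$, with the Borel structure given by reduced words. We call $g$ the \emph{position} of the letter $(n,g,\alpha)$. The group $G$ acts on $\Gamma$ by left translation of all positions.

\begin{claim}\label{cl:Q}
There are functions $Q,N:\Gamma\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[(a)] $Q$ is Borel and $G$-invariant.
\item[(b)] $N(u^{-1}v)$ is a separable analytic pseudometric on $\Gamma$, and we have $N\leq Q+7$ and $Q\leq2N+1$.
\item[(c)] If $\alpha(l)=1$, $\beta(l)=0$ and $\gamma(g,g_{n,l})<\delta_{n,l}$, then the element
$$ u=(n,1,\alpha)(n,1,\beta)^{-1}(n,g,\alpha)(n,g,\beta)^{-1} $$
satisfies $Q(u^s)\geq2s$ for all $s\in\N$.
\end{itemize}
\end{claim}

\begin{proof}
On the free group with generators $\mathbf x,\mathbf y$, let $\chi$ be the sum of the signs of the exponents of the syllables. For $j=(n,l,b)\in\N^2\times G$ and $t\in(1,2)$, define a homomorphism $\psi_{j,t}$ from $\Gamma$ to this group as follows. A letter $(n,g,\alpha)$ with $\alpha(l)=1$ goes to $\mathbf x$ if $\gamma(g,b)<t\delta_{n,l}$, and to $\mathbf y$ if $\gamma(g,bg_{n,l})<t\delta_{n,l}$. All other letters go to $1$. Put
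$$ Q(u)=\sup_j\int_1^2|\chi(\psi_{j,t}u)|\,dt. $$
This function is invariant and symmetric, and $Q(uv)\leq Q(u)+Q(v)+3$ by \eqref{eq:qm}. For fixed $u$, a small change of $b$ alters $\psi_{j,t}u$ only for $t$ in a set of small measure. So we may restrict $b$ to a countable dense set, which we do from now on. This proves (a). Assuming that the set contains $1$, we get (c) by taking $j=(n,l,1)$, since then $\psi_{j,t}(u^s)=(\mathbf{xy})^s$ for all $t$.

For each $j$, select one of $\mathbf x,\mathbf y$ whose ball of radius $2\delta_{n,l}$ misses $C_{n,l}$. Let $|w|_j$ count the occurrences of this generator and its inverse in the reduced word $w$. Put
$$ L(u)=\sup_j\int_1^2|\psi_{j,t}u|_j\,dt. $$
Then $L$ is Borel, symmetric and subadditive. Also $Q\leq2L+1$, as $w$ has at most $2|w|_j+1$ syllables.

We show that the pseudometric $L(u^{-1}v)$ is separable. The group $\Gamma$ is the increasing union of the subgroups $\Gamma_k$ generated by the letters $(n,g,\alpha)$ with $n\leq k$ and $g\in C_{n,k}$. On $\Gamma_k$, only the indices $j$ with $n,l\leq k$ contribute to $L$. Let $\delta=\min_{n,l\leq k}\delta_{n,l}$, and let $u\in\Gamma_k$ have $\nu$ letters. Replace each letter by one from a fixed countable dense set of generators of $\Gamma_k$, keeping $n$ and $\alpha|k$ and moving the position by at most $\eta$. Call the result $v$. For each contributing $j$, we have $\psi_{j,t}u=\psi_{j,t}v$ for all $t$ outside a set of measure at most $2\nu\eta/\delta$. Thus $L(u^{-1}v)\leq4\nu^2\eta/\delta$, and separability follows.

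Finally, put
$$ N(u)=\inf\Big\{\sum_{i=0}^kL(w_i)+\sum_{i=1}^k(Q(v_i)+7):k\geq0,\ u=w_0v_1w_1\cdots v_kw_k\Big\}. $$
Then $N(u^{-1}v)$ is an analytic pseudometric. It is separable because $N\leq L$, and clearly $N\leq Q+7$. Every factorization as above satisfies $Q(u)\leq\sum_{i=0}^k(2L(w_i)+1)+\sum_{i=1}^kQ(v_i)+6k$, whence $Q\leq2N+1$.
\end{proof}

We can now define the example. Let $Z=G^\N$, let $G_c\subseteq Z$ be the group of convergent sequences, and let $G_0\subseteq G_c$ consist of the sequences converging to $1$. Both are Polish groups under uniform convergence. (The coset relation of $G_c$ is studied in \cite{dz}.) Fixing a Borel injection of $Z$ into $2^\N$, we regard the triples $(n,z,\alpha)$ with $z\in Z$ as letters of $\F$.

For $z\in Z$, let $\F_z$ be generated by the letters $(n,z',\alpha)$ with $z'\in zG_c$. Let $\theta_z:\F_z\to\Gamma$ be the homomorphism given by
$$ \theta_z(n,z',\alpha)=(n,\lim z^{-1}z',\alpha). $$
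Note that $\theta_z$ depends only on $zG_0$. By Claim~\ref{cl:Q}(a), both $\F_z$ and $Q\circ\theta_z$ depend only on $zG_c$.

Let $X=\Q_+^\N\times Z\times P^\N$. Writing $u_s=x_s^{-1}y_s$, we put
$$ d\big((r,z,x),(r',z',y)\big)=\sup_sr_s|u_s| $$
provided that
\begin{equation}\label{eq:def}
r=r',\qquad z^{-1}z'\in G_0,\qquad u_s\in\F_z\text{ for all }s,\qquad Q(\theta_zu_s)/s\to0.
\end{equation}
All other distances are $\infty$. The last condition is unchanged if $Q$ is replaced by $N$, so $d$ is a Borel pseudometric. Identifying $G$ with the constant sequences, we let $g(r,z,x)=(r,zg^{-1},x)$. This action is continuous and preserves $d$. The pseudometric $\varrho_{G,d}$ is given by the same formula, with $G_c$ in place of $G_0$ in \eqref{eq:def}. In particular, it is Borel.

\begin{claim}
The pseudometric $d$ is representable.
\end{claim}

\begin{proof}
Let $T\subseteq\Gamma$ be a countable $N$-dense set containing $o=1$, and let $Y=\Q_+\times Z\times P$. Fix $k\in\N$, and define an analytic pseudometric on $Y\times T$ by
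$$ e_s\big((r,z,x,t),(r',z',y,t')\big)=\max\Big\{r|u|,\ \frac ksN\big(t^{-1}\theta_z(u)t'\big)\Big\} $$
if $r=r'$, $z^{-1}z'\in G_0$ and $u=x^{-1}y\in\F_z$. All other distances are $\infty$.

For $c\in\Q_+$, let $e_{s,c}$ arise from $e_s$ by making all distances within the set $\{r\neq c\}$ zero. Then $e_s=\sup_ce_{s,c}$. Within $\{r=c\}$, the distances with $u\neq1$ are at least $c$. Replacing them by $\infty$ turns $e_{s,c}$ into an orbit pseudometric of $G_0$, acting on the coordinate $z$ by right translations. The underlying pseudometric is obtained by requiring also $z=z'$ within $\{r=c\}$, and it is lower semicontinuous since $T$ is discrete. By Theorem~\ref{thm1}, each $e_{s,c}$ is representable. By Lemma~\ref{lem:op}(i), so is $e_s$.

As $T$ is dense, the Hausdorff distance $h_s$ from Lemma~\ref{lem:op}(ii) equals $r|u|$ under the three conditions above, and $\infty$ otherwise. Embed $X$ into $Y^\N$ by $(r,z,x)\mapsto(r_s,z,x_s)_s$. We obtain a representable pseudometric on $X$ which equals
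$$ \max\Big\{\sup_sr_s|u_s|,\ k\limsup_sN(\theta_zu_s)/s\Big\} $$
under the first three conditions of \eqref{eq:def}, and $\infty$ otherwise. Its supremum over $k$ is $d$.
\end{proof}

\begin{claim}
The pseudometric $\varrho_{G,d}$ is not Borel-u.c.~reducible to $\varrho_{GH}$.
\end{claim}

\begin{proof}
Otherwise, $\varrho_{G,d}$ is uniformly equivalent to $\sigma_0$ for some Borel $D:X\to\M$. Put $\varepsilon_s=2^{-s}/s$, and choose $r\in\Q_+^\N$ so that $\varrho_{G,d}\leq r_s$ implies $\sigma_0<\varepsilon_s$. We fix this $r$ and work in the space $Z\times P^\N$.

Let $\mathcal T_s$ be the set of moves which change each point $(z,x)$ only by multiplying $x_s$ on the right by some $u\in\F_z$ with $Q(\theta_zu)\geq2s$. It suffices to verify the assumption of Lemma~\ref{lem:cat}(ii) with $c_s=8s\varepsilon_s=8\cdot2^{-s}$. Indeed, the lemma then gives pairs of points with arbitrarily small $\sigma_0$-distance which violate the last condition of \eqref{eq:def}, and so have infinite $\varrho_{G,d}$-distance. Let $s,m,O$ be given.

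First, apply Lemma~\ref{lem:cat}(i) to the moves $\tau_g(z,x)=(zg,x)$, $g\in G_c$, with $c=\varepsilon_s$. Take a piece $A$ which is non-meager in $G_c$, together with its open set $O_1\subseteq O$. As $A$ is somewhere dense, the closure of $AA^{-1}$ is a neighborhood of the identity in $G_c$. Choose $n$ such that this closure contains
$$ U=\{g\in G_c:\sup\nolimits_i\gamma(g_i,1)<1/n\}. $$

Next, for $\alpha\in2^\N$, consider the mapping which changes $(z,x)$ by multiplying $x_s$ on the right by $(n,z,\alpha)$. It is a move by the Kuratowski-Ulam theorem, and it displaces each point by $r_s$ in $\varrho_{G,d}$. Apply Lemma~\ref{lem:cat}(i) to these moves within $O_1$. Take an uncountable piece and shrink its open set to $O_2=O_Z\times O_P$, with $O_P$ basic. By $(*)$, the piece contains $\alpha\neq\beta$ such that the move $\kappa$, which multiplies $x_s$ by $(n,z,\alpha)(n,z,\beta)^{-1}$, preserves each set $\{z\}\times O_P$. Then
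$$ \sigma_m(p,\kappa p)<2\varepsilon_s\quad\text{for almost all }p\in O_2. $$
Exchanging $\alpha$ and $\beta$ if necessary, fix $l$ with $\alpha(l)=1$ and $\beta(l)=0$.

Finally, the conditions
$$ \gamma(\lim g,g_{n,l})<\delta_{n,l},\qquad O_Z\cap O_Zg^{-1}\neq\emptyset $$
define an open subset of $G_c$. It meets $U$, since it contains $(1,\dots,1,g_{n,l},g_{n,l},\dots)$ whenever the initial block is long enough. So some $g\in AA^{-1}$ satisfies these conditions. Put $O_3=(O_Z\cap O_Zg^{-1})\times O_P$. Both $O_3$ and $\tau_gO_3$ lie in $O_2$ and are preserved by $\kappa$. Moreover,
$$ \sigma_m(p,\tau_gp)<2\varepsilon_s\quad\text{for almost all }p\in O_3. $$
Hence $\tau=(\tau_g^{-1}\kappa\tau_g\kappa)^s$ preserves $O_3$, and $\sigma_m(p,\tau p)<8s\varepsilon_s$ for almost all $p\in O_3$. The move $\tau$ only multiplies $x_s$ by
$$ \big((n,z,\alpha)(n,z,\beta)^{-1}(n,zg,\alpha)(n,zg,\beta)^{-1}\big)^s. $$
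By Claim~\ref{cl:Q}(c), it belongs to $\mathcal T_s$.
\end{proof}

This completes the proof of Theorem~\ref{thm3}.

\section{Comments and questions}

In both counterexamples, distance zero is an orbit equivalence relation. It is equality in the first one, and it is induced by $G_c$ in the second one. So the obstruction of Lemma~\ref{lem:cat} cannot be detected from the zero-distance relation alone. We have not obtained a description of the reducible pseudometrics in terms of obstructions.

\begin{question}
Is there a dichotomy which characterizes, by forbidden configurations, the Borel pseudometrics that are Borel-u.c.~reducible to $\varrho_{GH}$?
\end{question}

Suppose that the inequality in Corollary~\ref{cor} is weakened to $d\leq\omega\circ\underline d$ for a modulus $\omega$. Theorem~\ref{thm:sand} still gives a Borel-u.c.~reduction of $\varrho_{G,d}$ to $\varrho_{GH}$. This reduction does not increase distances, whereas the one in Theorem~\ref{thm2}(ii) expands small distances. So our example does not settle the following.

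\begin{question}
Is there an orbit pseudometric which satisfies this weaker assumption and is not Borel-isometrically reducible to $\varrho_{GH}$?
\end{question}

\end{document}
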